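\documentclass[pre,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Gex}{G_{\rm ex}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\begin{document}

\title{Characteristic Functions from Quantum Jump Trajectories under Arbitrary Driving:\\ Error Bounds and Optimal Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The characteristic functions (CFs) of heat and work in an open quantum system can be defined by two energy measurements on the system and its reservoir, or by quantum jump trajectories. The usual identification of the two definitions requires every jump operator to carry a sharp frequency. Such operators are unavailable for general driving and are inaccurate for dense spectra. How well can trajectories reproduce the microscopic CFs in general? We answer this question for a harmonic reservoir. For any finite system and any driving protocol, we construct a jump process that obeys the Jarzynski and Crooks relations exactly, and we bound the distance between its CFs and the exact ones. The bound is explicit, grows linearly in time, and does not involve the dimension, the spectrum, or the driving. If $\Gamma$ is the dissipation rate and the counting field ranges up to a time $\Xi$ that exceeds the reservoir's time scales, the error over one relaxation time is at most $67(\Gamma\Xi)^{2/3}$. We then prove that the exponent $2/3$ cannot be improved by any Markovian trajectory model, and we find the optimal trade-off between the errors of the state and of the CFs up to constants. In particular, a family of Lindblad equations whose state error is uniformly of order $\Gamma$ misses the work statistics of some two-level system by a finite amount as $\Gamma\to0$, whichever unraveling is used.
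\end{abstract}
\maketitle

\section{Introduction}
\label{sec1}
Quantum master equations (QMEs) of Lindblad form are the standard setting for the stochastic thermodynamics of open quantum systems~\cite{Esposito2009,Manzano2022,Landi2024}. The statistics of heat and work are usually encoded in characteristic functions (CFs), which can be reached in two ways. One starts from two energy measurements (TEM) on the system and its reservoir and then eliminates the reservoir~\cite{Esposito2009,Campisi2011,Silaev2014}. The other unravels the QME into quantum jump trajectories (QJTs) and assigns a heat to each jump~\cite{Breuer2003,Horowitz2012,Hekking2013}. For a fixed undriven system, Derezi\'nski, De Roeck, and Maes proved that the two agree in the limit of vanishing coupling~\cite{Derezinski2008}. Liu and Xi~\cite{LiuXi2016} derived the evolution equations of the CFs from QJTs for static, weakly driven, adiabatic, and Floquet QMEs, and found that they coincide with the equations obtained from the TEM scheme. Their comparison is between two approximate descriptions and gives no error estimate. It also requires the Lindblad operators to be eigenoperators of a suitable Hamiltonian. This excludes strong, fast, aperiodic driving, as well as systems whose transition frequencies are too close for a secular approximation.

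For the reduced state, these restrictions have since been removed. The coarse-grained equation of Mozgunov and Lidar~\cite{Mozgunov2020} and the universal Lindblad equation (ULE) of Nathan and Rudner~\cite{Nathan2020} allow arbitrary driving and come with error bounds. Later work obtained bounds that are linear~\cite{Scandi2025} or uniform~\cite{Ikeuchi2026} in time. Most recently, Pei and Chen constructed a nonsecular equation with detailed balance whose error, for a rapidly relaxing undriven system, is of second order in the coupling at all times~\cite{Pei2026}. These bounds do not concern the energy of the reservoir. On the thermodynamic side, nonsecular QMEs have been given consistent energy currents or counting fields~\cite{Kirsanskas2018,Potts2021,Soret2022,Chen2025,Tude2026}, and structural obstructions have been identified~\cite{Tupkary2022,Soret2022}. The result closest to ours is that of Soret, Cavina, and Esposito~\cite{Soret2022}. They showed for undriven systems that a nonsecular QME can satisfy the fluctuation theorems, but that strict energy conservation at the fluctuating level forces the secular approximation. This does not say how large the unavoidable error is. To our knowledge, neither a system-independent upper bound nor a matching lower bound has been given for the error of trajectory CFs.

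Here we supply both. We construct a QJT description for arbitrary Hamiltonians and protocols, prove that it satisfies the fluctuation relations exactly, and bound its deviation from the exact TEM statistics. We then show that its worst-case accuracy is optimal, up to a constant, among all Markovian trajectory models. The construction combines two known devices. One is the square-root factorization of the reservoir spectrum~\cite{Kirsanskas2018,Nathan2020}. The other is the Gaussian frequency filter with a thermal shift used in quantum Gibbs samplers~\cite{CKG2023}. For undriven systems, dissipators of this kind were derived by Scandi and Alhambra~\cite{Scandi2025}. Our contribution is their use as a theory of heat under arbitrary driving, the error bound with a counting field, and the proof of optimality.

Section~\ref{sec2} introduces the microscopic model, the QME, and its trajectories. Section~\ref{sec3} derives the CFs and states the error bound and the fluctuation relations. Section~\ref{sec4} uses a two-level system to establish optimality, and Sec.~\ref{sec5} discusses the scope of the results. The longer proofs are in four appendices. We set $\hbar=k_B=1$.

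\section{QME and QJT}
\label{sec2}
Consider a finite-dimensional system and a reservoir with total Hamiltonian
\begin{equation}
H(t)+H_B+X\otimes B,\qquad X=X^\dag,\quad \|X\|\le1 .
\end{equation}
The protocol $H(t)$ is piecewise continuous and otherwise arbitrary. It is continued in any such way to all real times. The reservoir consists of harmonic oscillators, and $B$ is linear in their coordinates. At time $0$ the reservoir is uncorrelated with the system and is in its Gibbs state $\rho_B$ at inverse temperature $\beta$. Unless stated otherwise we use the interaction picture, with $X(t)=U(t,0)^\dag XU(t,0)$, where $U$ is generated by $H(t)$, and $B(t)=e^{iH_Bt}Be^{-iH_Bt}$. The symbol $\|\cdot\|$ denotes the operator norm for operators and the norm induced by the trace norm $\|\cdot\|_1$ for superoperators.

The reservoir is characterized by
\begin{equation}
C(u)=\Tr[B(u)B\rho_B]=\int\frac{d\nu}{2\pi}\gamma(\nu)e^{-i\nu u},\qquad \gamma(\nu)=e^{\beta\nu}\gamma(-\nu).
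\end{equation}
Following Ref.~\cite{Nathan2020}, apart from a factor of four in $\Gamma$, we define
\begin{equation}
g(u)=\int\frac{d\nu}{2\pi}\sqrt{\gamma(\nu)}\,e^{-i\nu u},\qquad
\Gamma=\left(\int|g(u)|du\right)^2,\qquad
\tau_B=\frac{\int|u\,g(u)|du}{\int|g(u)|du}.
\end{equation}
We assume that $C(0)$, $\Gamma$, and $\tau_B$ are finite. An example is the Ohmic spectrum $\gamma(\nu)\propto\nu e^{-\nu^2/\nu_c^2}/(1-e^{-\beta\nu})$. If $B$ is multiplied by a coupling constant $\lambda$, the rate $\Gamma$ scales as $\lambda^2$ and the memory time $\tau_B$ is unchanged. We have $g(-u)=g(u)^*$ and $C(u)=\int g(b+u)g(b)^*db$. Hence
\begin{equation}
\label{moments}
\int|C(u)|du\le\Gamma,\qquad \int|u\,C(u)|du\le2\Gamma\tau_B .
\end{equation}

The ULE has the single Lindblad operator and the Lamb shift~\cite{Nathan2020}
\begin{equation}
\label{ULE}
\ell(t)=\int da\,g(a)X(t-a),\qquad
\Lambda(t)=\frac1{2i}\iint da\,db\,{\rm sgn}(a-b)g(a)g(b)^*X(t-b)X(t-a).
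\end{equation}
The operator $\ell(t)$ carries no definite energy. We resolve it in frequency with a resolution $\alpha>0$, which is a free parameter for now:
\begin{equation}
\label{jump}
L(\omega,t)=\int\frac{dv}{\sqrt{2\pi}}\,f(v)\,e^{-i(\omega-\mu)v}\,\ell(t-v),\qquad
f(v)=\left(\frac{2\alpha^2}{\pi}\right)^{1/4}e^{-\alpha^2v^2},\qquad \mu=\frac{\beta\alpha^2}{2}.
\end{equation}
The function $f^2$ is a probability density with standard deviation $1/(2\alpha)$. With $\bar\Lambda(t)=\int dv f(v)^2\Lambda(t-v)$, our QME is
\begin{equation}
\label{QME}
\partial_t\rho=-i[\bar\Lambda(t),\rho]+\int d\omega\,L(\omega,t)\rho L(\omega,t)^\dag-\frac12\{D(t),\rho\},\qquad
D(t)=\int d\omega\,L(\omega,t)^\dag L(\omega,t).
\end{equation}
Appendix A shows that $\|D(t)\|\le\Gamma$ and that, owing to the shift $\mu$,
\begin{equation}
\label{pair}
L(-\omega,t)=e^{-\beta\omega/2}L(\omega,t)^\dag
\end{equation}
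for every protocol and every $\alpha$. Equation~(\ref{QME}) thus keeps the detailed balance structure of the QME in Ref.~\cite{LiuXi2016}, while the eigenoperator condition is dropped.

The unraveling is the standard one. Let $U_{\rm eff}$ be the propagator generated by $\bar\Lambda-iD/2$. A QJT with jumps $\omega_1,\dots,\omega_N$ at times $t_1<\dots<t_N$ leads from $|\psi_m\rangle$ to $|\phi_n\rangle$ with probability
\begin{equation}
\label{prob}
dP_{n|m}=|\langle\phi_n|K|\psi_m\rangle|^2\prod_{i=1}^N dt_i\,d\omega_i,\qquad
K=U_{\rm eff}(t,t_N)L(\omega_N,t_N)\cdots L(\omega_1,t_1)U_{\rm eff}(t_1,0).
\end{equation}
The sum of $K\rho(0)K^\dag$ over all trajectories is the Dyson series of Eq.~(\ref{QME}). It converges because the total jump rate is at most $\Gamma$.

\section{CFs and their accuracy}
\label{sec3}
\subsection{Thermodynamic quantities}
We adopt the definitions of Ref.~\cite{LiuXi2016}. The heat released along a QJT, the work, and the total entropy production are
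\begin{equation}
Q=\sum_{i=1}^N\omega_i,\qquad W=E_n(t)-E_m(0)+Q,\qquad S=-\ln p_n(t)+\ln p_m(0)+\beta Q .
\end{equation}
For the work, the end points of the trajectory are eigenvectors of $H(0)$ and $H(t)$, with eigenvalues $E_m(0)$ and $E_n(t)$. For the entropy production, they are eigenvectors of $\rho(0)$ and $\rho(t)$, with eigenvalues $p_m(0)$ and $p_n(t)$, and we take $\rho(0)$ to have full rank.

In the microscopic model, $Q$ is the difference between two measurements of $H_B$. Its joint statistics with any preparation and final measurement of the system are contained in the map
\begin{equation}
\label{exact}
\Gex(t;\xi)(Y)=\Tr_B\left[V_\xi(t,0)\,(Y\otimes\rho_B)\,V_0(t,0)^\dag\right],\qquad V_\xi=e^{i\xi H_B}V_0e^{-i\xi H_B}.
\end{equation}
Here $V_0$ is the unitary propagator generated by $X(t)\otimes B(t)$, and the counting field $\xi$ is real. The exact CF of the heat is $\Tr[\Gex(t;\xi)(\rho(0))]$, and $\Gex(t;0)$ is the exact reduced dynamics. A continuous reservoir is understood as a limit of finite ones; see Appendix C.

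To discuss optimality we need a class of competitors. A {\it Markovian trajectory model} assigns to each time interval $[s,t]$ a measure ${\cal I}_{t,s}(dQ)$ whose values are completely positive maps on the system and whose total is trace preserving. Its Fourier transform must compose:
\begin{equation}
\label{markov}
G(t,s;\xi)=\int e^{i\xi Q}\,{\cal I}_{t,s}(dQ),\qquad G(t,s;\xi)G(s,s';\xi)=G(t,s';\xi),\qquad G(s,s;\xi)={\rm id}.
\end{equation}
In other words, the system is the only memory, and the heats of successive intervals add up. Every jump or diffusive unraveling of a time-dependent Lindblad equation belongs to this class if each heat increment is fixed by the time and the current measurement outcome. The model may be tailored to the Hamiltonian and the reservoir in any way.

For bounded continuous operator-valued functions $F$, the map
\begin{equation}
\label{J}
J(F)=\int{\cal I}_{t,s}(dQ)^*\big(F(Q)\big)
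\end{equation}
is unital and completely positive, and is therefore a contraction. The star denotes the dual with respect to the pairing $\Tr[Y_1Y_2]$. Taking $F(Q)=e^{i\xi Q}Y$ shows that $\|G(t,s;\xi)\|\le1$.

We measure the accuracy of a model over one relaxation time by
\begin{equation}
{\cal E}(\Xi)=\sup_{0\le t\le1/\Gamma}\ \sup_{|\xi|\le\Xi}\|G(t,0;\xi)-\Gex(t;\xi)\| .
\end{equation}
Thus ${\cal E}(0)$ is the error of the state, while ${\cal E}(\Xi)\ge{\cal E}(0)$ also tests the heat down to the energy resolution $1/\Xi$.

\subsection{Heat}
As in Ref.~\cite{LiuXi2016}, we average $e^{i\xi Q}$ with Eq.~(\ref{prob}). Each jump in the Dyson series acquires a factor $e^{i\xi\omega_i}$. Resumming the series gives
\begin{equation}
\Phi(\xi)=\langle e^{i\xi Q}\rangle=\Tr[G(t,0;\xi)(\rho(0))],
\end{equation}
where $G$ is the propagator of Eq.~(\ref{QME}) with $e^{i\xi\omega}$ inserted in the jump term. It is a Markovian trajectory model by construction. The frequency integral can be done exactly (Appendix A), and the evolution equation becomes
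\begin{equation}
\label{tilted}
\partial_t\hat\rho={\cal L}(t;\xi)\hat\rho=-i[\bar\Lambda,\hat\rho]-\frac12\{D,\hat\rho\}
+\chi(\xi)\int dv\,f(v)^2\,\ell\Big(t-v-\frac\xi2\Big)\,\hat\rho\;\ell\Big(t-v+\frac\xi2\Big)^{\!\dag},
\end{equation}
with
\begin{equation}
\chi(\xi)=\exp\left[-\tfrac12\alpha^2\xi(\xi-i\beta)\right].
\end{equation}

Our first main result, proved in Appendix C, compares this equation with the microscopic model. {\it For every system, protocol, resolution $\alpha>0$, time $t\ge0$, and real $\xi$,}
\begin{equation}
\label{upper}
\|G(t,0;\xi)-\Gex(t;\xi)\|\le(3+8\Gamma t)\,\Gamma\left(4\tau_B+|\xi|+\frac1\alpha\right)+\frac{\Gamma t}{2}\,\alpha^2|\xi|\,(|\xi|+\beta).
\end{equation}

Three remarks are in order. First, the right-hand side contains no property of $H(t)$. The bound therefore covers many-body spectra, level crossings, and pulses of any strength and speed. An idle ancilla can be included in the system, so the bound also holds in the diamond norm.

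Second, the two terms compete. A fine energy resolution blurs the times of the jumps, at a cost $\Gamma/\alpha$. A coarse one blurs their energies, at a cost of order $\alpha^2\xi^2$. Fix $\Xi$, and parametrize the resolution by a number $\epsilon$ such that
\begin{equation}
\label{range}
\Xi\ge\max(\tau_B,\beta),\qquad x=\Gamma\Xi\le1,\qquad x\le\epsilon\le x^{2/3}.
\end{equation}
For $\alpha=\Gamma/\epsilon$, Eq.~(\ref{upper}) gives ${\cal E}(0)\le11(4x+\epsilon)$ and ${\cal E}(\Xi)\le11(5x+\epsilon)+(x/\epsilon)^2$. Since $x\le\epsilon\le(x/\epsilon)^2$, we obtain
\begin{equation}
\label{achieve}
{\cal E}(0)\le55\,\epsilon,\qquad {\cal E}(\Xi)\le67\,(x/\epsilon)^2 .
\end{equation}
The choice $\epsilon=x^{2/3}$, that is, $\alpha=(\Gamma/\Xi^2)^{1/3}$, yields
\begin{equation}
\label{twothirds}
{\cal E}(\Xi)\le67\,(\Gamma\Xi)^{2/3}.
\end{equation}

Third, the same proof provides an error bound for the equation of Liu and Xi. Suppose that $X(t)=\sum_\nu X_\nu e^{-i\nu t}$ is a finite sum whose frequencies are at least $\Delta$ apart. This holds for every undriven system and for the Floquet two-level system of Ref.~\cite{LiuXi2016}. Their equation, with the secular part $\Lambda_{\rm sec}$ of the Lamb shift included, reads
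\begin{equation}
\label{secular}
\partial_t\hat\rho=-i[\Lambda_{\rm sec},\hat\rho]+\sum_\nu\gamma(\nu)\left[e^{i\xi\nu}X_\nu\hat\rho X_\nu^\dag-\frac12\{X_\nu^\dag X_\nu,\hat\rho\}\right].
\end{equation}
It is the limit $\alpha\to0$ of Eq.~(\ref{tilted}). Appendix C shows that its propagator satisfies
\begin{equation}
\label{secbound}
\|G_{\rm sec}(t,0;\xi)-\Gex(t;\xi)\|\le(3+8\Gamma t)\,\Gamma\left(4\tau_B+|\xi|+\frac{2\pi}{\Delta}\right).
\end{equation}
This estimate is of first order in $\Gamma$ at fixed $\Delta$. Unlike Eq.~(\ref{twothirds}), it becomes empty when $\Delta\lesssim\Gamma$.

\subsection{Work and total entropy production}
Let $\tilde H(t)=U(t,0)^\dag H(t)U(t,0)$, and let $\rho'(0)$ be the state after the first energy measurement. Summing over the end points in Eq.~(\ref{prob}) gives
\begin{align}
\Psi(\xi)&=\langle e^{i\xi W}\rangle=\Tr\left[e^{i\xi\tilde H(t)}\,G(t,0;\xi)\left(e^{-i\xi H(0)}\rho'(0)\right)\right],\label{work}\\
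\Omega(\zeta)&=\langle e^{i\zeta S}\rangle=\Tr\left[\rho(t)^{-i\zeta}\,G(t,0;\beta\zeta)\left(\rho(0)^{1+i\zeta}\right)\right].
\end{align}
The exact CFs are obtained by replacing $G$ with $\Gex$. For the entropy production, we use the same operator $\rho(t)$ to define the final measurement in both descriptions. In each formula, $G$ acts on an operator of unit trace norm and the result is paired with a unitary. Hence the errors of $\Phi(\xi)$, $\Psi(\xi)$, and $\Omega(\xi/\beta)$ are all bounded by the right-hand side of Eq.~(\ref{upper}).

The fluctuation relations hold with no error. By Eq.~(\ref{pair}),
\begin{equation}
\int d\omega\,e^{-\beta\omega}L(\omega,t)L(\omega,t)^\dag=\int d\omega\,L(-\omega,t)^\dag L(-\omega,t)=D(t).
\end{equation}
The jump term weighted by $e^{-\beta\omega}$ is therefore bounded, and the corresponding generator annihilates the identity operator $I$. It follows that $G(t,0;i\beta)(I)=I$, and so
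\begin{equation}
\langle e^{-\beta W}\rangle=e^{-\beta\Delta F},\qquad \langle e^{-S}\rangle=1 .
\end{equation}
The first equality assumes a Gibbs initial state, and $\Delta F$ is the difference between the equilibrium free energies of $H(t)$ and $H(0)$.

There is also a detailed relation. Apply the construction of Sec.~\ref{sec2}, with the same $\alpha$, to the time-reversed protocol. Appendix B shows that a QJT and its reverse have probabilities related by
\begin{equation}
\label{reverse}
dP^R_{m|n}=e^{-\beta Q}\,dP_{n|m}.
\end{equation}
Multiplying by the Gibbs weights of the initial states gives the Crooks relation $P(W)=e^{\beta(W-\Delta F)}P^R(-W)$.

\subsection{Alternative expressions of the CFs}
\label{sec3d}
The factor $\chi(\xi)$ in Eq.~(\ref{tilted}) is the CF of a Gaussian variable with mean $\mu$ and variance $\alpha^2$. It occurs once for each jump, so it can be divided out if the number $N$ of jumps is recorded:
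\begin{equation}
\label{reweight}
\Phi'(\xi)=\langle\chi(\xi)^{-N}e^{i\xi Q}\rangle,\qquad \Psi'(\xi)=\langle\chi(\xi)^{-N}e^{i\xi W}\rangle .
\end{equation}
By the Dyson series, these averages are generated by the propagator $G'$ of Eq.~(\ref{tilted}) with $\chi$ replaced by $1$. Take $\alpha=1/\Xi$ with $\Xi\ge\max(\tau_B,\beta)$. Appendix C then gives
\begin{equation}
\label{rewbound}
\|G'(t,0;\xi)-\Gex(t;\xi)\|\le180\,\Gamma\Xi\qquad(|\xi|\le\Xi,\ t\le1/\Gamma).
\end{equation}
The sampling variance stays bounded. Indeed, $|\chi|^{-2}\le e$, and $N$ is stochastically dominated by a Poisson variable of mean $\Gamma t\le1$, so $\langle|\chi|^{-2N}\rangle\le e^{e-1}$.

The CFs can thus be {\it computed} from QJTs with a uniform error of order $\Gamma$. The weights in Eq.~(\ref{reweight}) are complex, however, and do not define a random heat. The next section shows that this accuracy is out of reach if the heat is to be a random variable of a Markovian model.

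\section{An example: the two-level system and optimality}
\label{sec4}
Consider the undriven spin--boson model
\begin{equation}
\label{TLS}
H=\frac{\delta}{2}\sigma_z,\qquad X=\sigma_x,\qquad\delta>0 .
\end{equation}
We assume that $r=\gamma(0)/\Gamma$ is positive, as it is for an Ohmic reservoir. This number is at most $1$ and does not depend on the coupling constant. In this section, $\Psi(\xi)$ denotes the CF of the work, Eq.~(\ref{work}), at time $t=1/\Gamma$ for the initial state $I/2$.

Without driving, the exact work differs from zero only because of the interaction energy. Accordingly, Appendix C shows that
\begin{equation}
\label{conserve}
|\Psi_{\rm ex}(\xi)-1|\le4\Gamma|\xi| .
\end{equation}
Meanwhile, the exact state displays nonsecular oscillations with amplitude of order $\Gamma/\delta$. Our second main result is that a Markovian model cannot resolve these oscillations and also keep the work close to zero. {\it There is a constant $c\in(0,1)$, depending only on $r$, such that every Markovian trajectory model of the system (\ref{TLS}) obeys the implication}
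\begin{equation}
\label{lower}
\max\left(\frac{\Gamma}{\delta},\ \delta\tau_B,\ \delta|\xi|\right)\le c\quad\text{and}\quad{\cal E}(0)\le c\,\frac{\Gamma}{\delta}
\qquad\Longrightarrow\qquad 1-|\Psi(\xi)|\ge c\,\delta^2\xi^2 .
\end{equation}
The proof is in Appendix D. It assumes neither detailed balance nor a time-independent generator. The idea is that a small spread of the work forces most short steps of the evolution to be nearly symmetric under a rotation of the Bloch sphere, whereas the true damping over a fraction of a period has three distinct principal rates.

We can now match Eq.~(\ref{achieve}). Take $\Xi$, $x$, and $\epsilon$ as in Eq.~(\ref{range}). Fix any constant $k\ge1$, suppose that $x^{1/3}\le c^3/(8k^2)$, and choose the splitting $\delta=c\Gamma/(k\epsilon)$. Then $\Gamma/\delta=k\epsilon/c\le c$ and $\delta\tau_B\le\delta\Xi=cx/(k\epsilon)\le c$. Moreover, ${\cal E}(0)\le k\epsilon$ is exactly the remaining hypothesis in Eq.~(\ref{lower}). Under this hypothesis, Eqs.~(\ref{conserve}) and~(\ref{lower}) give
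\[
{\cal E}(\Xi)\ge|\Psi(\Xi)-\Psi_{\rm ex}(\Xi)|\ge c^3k^{-2}(x/\epsilon)^2-4x .
\]
Because $(x/\epsilon)^2\ge x^{2/3}$, the term $4x$ is at most half of the first term. For this system, every Markovian trajectory model therefore satisfies
\begin{equation}
\label{tradeoff}
{\cal E}(0)\le k\epsilon\qquad\Longrightarrow\qquad{\cal E}(\Xi)\ge|\Psi(\Xi)-\Psi_{\rm ex}(\Xi)|\ge\frac{c^3}{2k^2}\left(\frac{x}{\epsilon}\right)^2 .
\end{equation}
With $k=55$, this shows that the QME~(\ref{QME}) attains the best possible worst-case trade-off, up to a constant, over the whole range of $\epsilon$.

The two ends of the range deserve attention. Take first $k=1$ and $\epsilon=x^{2/3}$. A model that violates the hypothesis in Eq.~(\ref{tradeoff}) has ${\cal E}(\Xi)\ge{\cal E}(0)>x^{2/3}$. Together with Eq.~(\ref{twothirds}), this proves that
\begin{equation}
\label{minimax}
\frac{c^3}{2}\,(\Gamma\Xi)^{2/3}\ \le\ \sup_{H(\cdot),\,X}\ \inf_{\rm models}\ {\cal E}(\Xi)\ \le\ 67\,(\Gamma\Xi)^{2/3}
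\end{equation}
whenever $\Xi\ge\max(\tau_B,\beta)$ and $\Gamma\Xi\le(c^3/8)^3$. In terms of the coupling constant, the optimal uniform error is of order $\lambda^{4/3}$.

Take next $\epsilon=x$. The splitting $\delta=c/(k\Xi)$ and the lower bound $c^3/(2k^2)$ are then independent of $\Gamma$. Suppose that a prescription for Lindblad equations has a state error of at most $k\Gamma\Xi$ for all splittings. On this one system, its work CF then stays a finite distance from the exact one as $\Gamma\to0$, for every unraveling in the class~(\ref{markov}). The ULE is such a prescription, with $k=44$ (Appendix C). Its uniform accuracy for the state thus rules out an accurate interpretation of its trajectories in terms of heat.

\section{Discussion and conclusion}
\label{sec5}
We have extended the trajectory derivation of CFs in Ref.~\cite{LiuXi2016} to arbitrary spectra and protocols, and have replaced its formal agreement with the TEM scheme by the inequality~(\ref{upper}). The fluctuation relations remain exact. Equations~(\ref{tradeoff}) and~(\ref{minimax}) show that the remaining error is intrinsic to Markovian trajectories. They give a sharp quantitative form to the conflict between nonsecular dynamics and energy conservation found in Ref.~\cite{Soret2022}.

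The optimality is a worst-case statement about the joint description of the state and the heat. For a fixed system with well separated frequencies, Eq.~(\ref{secbound}) is better. We have not proved a lower bound for the marginal distribution of the heat alone, and we have not optimized the constants. The operators $L(\omega,t)$ depend on the protocol within a time of order $\tau_B+1/\alpha$ on both sides of $t$, so the protocol must be fixed in advance. Finally, Eq.~(\ref{upper}) concerns the total heat and does not identify individual jumps with the clicks of a particular detector.

Several questions remain open. One is whether the error bound extends to non-Gaussian reservoirs and to feedback control. Another concerns large deviations, which require imaginary counting fields and long times, where our contraction argument does not apply. A third is how much auxiliary quantum memory a trajectory model needs in order to beat the exponent $2/3$ with positive probabilities.

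\section*{Appendix A: Properties of the jump operators}
The Fourier transform of the filter in Eq.~(\ref{jump}) is
$\varphi(y)=(2\pi\alpha^2)^{-1/4}\exp[-(y-\mu)^2/4\alpha^2]$. By the convolution theorem,
\begin{equation}
L(\omega,t)=\int du\,h_\omega(u)X(t-u),\qquad
h_\omega(u)=\int\frac{d\nu}{2\pi}\sqrt{\gamma(\nu)}\,\varphi(\omega-\nu)e^{-i\nu u}.
\end{equation}
Clearly $h_\omega(-u)=h_\omega(u)^*$. Since $\mu=\beta\alpha^2/2$, we have $\varphi(-y)=e^{-\beta y/2}\varphi(y)$, and hence
\[
\sqrt{\gamma(-\nu)}\,\varphi(-\omega+\nu)=e^{-\beta\omega/2}\sqrt{\gamma(\nu)}\,\varphi(\omega-\nu).
\]
Substituting $\nu\to-\nu$ in $h_{-\omega}$ now gives $h_{-\omega}(u)=e^{-\beta\omega/2}h_\omega(u)^*$, which is Eq.~(\ref{pair}).

As a function of $\omega-\mu$, the operator $L(\omega,t)$ is the unitary Fourier transform of $F(v)=f(v)\ell(t-v)$. Plancherel's theorem gives
\begin{equation}
\int d\omega\,e^{i\xi\omega}L(\omega,t)YL(\omega,t)^\dag=e^{i\xi\mu}\int dv\,F(v+\xi/2)\,Y\,F(v-\xi/2)^\dag .
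\end{equation}
With $f(v+\xi/2)f(v-\xi/2)=e^{-\alpha^2\xi^2/2}f(v)^2$, this is the jump term of Eq.~(\ref{tilted}). In the same way, $D(t)=\int dv f(v)^2\ell(t-v)^\dag\ell(t-v)$. Since $\|\ell\|^2\le\Gamma$, we have $\|D\|\le\Gamma$.

\section*{Appendix B: Time-reversed trajectories}
The passage from Eq.~(\ref{pair}) to Eq.~(\ref{reverse}) follows a standard pattern~\cite{Crooks2008,Horowitz2012}. What must be checked is that our construction commutes with time reversal. In this appendix we use the Schr\"odinger picture. At time $s$, the operator $X(s-u)$ is then replaced by $X_s(u)=U(s,s-u)XU(s,s-u)^\dag$.

Let $\Theta$ be the antiunitary time reversal. The reversed protocol is $H^R(s)=\Theta H(t-s)\Theta^{-1}$, with $X^R=\Theta X\Theta^{-1}$. Its propagator is $U^R(s,s')=\Theta U(t-s,t-s')\Theta^{-1}$, so that $X^R_s(u)=\Theta X_{t-s}(-u)\Theta^{-1}$. Using $h_\omega(-u)=h_\omega(u)^*$, we find
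\begin{equation}
L^R(\omega,s)=\Theta L(\omega,t-s)\Theta^{-1}.
\end{equation}
The same relation follows for $D$. It also holds for $\bar\Lambda$. To see this, substitute $(a,b,v)\to(-a,-b,-v)$ in its definition and use $g(-a)=g(a)^*$. The sign from ${\rm sgn}(a-b)$ cancels the sign from conjugating $1/2i$.

The no-jump propagator, now generated by $H+\bar\Lambda-iD/2$, therefore obeys $U^R_{\rm eff}(t-s',t-s)=\Theta U_{\rm eff}(s,s')^\dag\Theta^{-1}$. The reversed QJT has jumps $-\omega_i$ at times $t-t_i$. By Eq.~(\ref{pair}), its operator is $K^R=e^{-\beta Q/2}\Theta K^\dag\Theta^{-1}$. Taking the matrix element from $\Theta|\phi_n\rangle$ to $\Theta|\psi_m\rangle$ proves Eq.~(\ref{reverse}).

\section*{Appendix C: Upper bounds on the error}
The argument extends the Wick expansion and the time-shift argument of Nathan and Rudner~\cite{Nathan2020} to a nonzero counting field. Contractivity then keeps the growth in time linear, as in Ref.~\cite{Scandi2025} for the state.

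\subsection*{1. Exact evolution}
For finitely many oscillators, Wick's theorem expresses each partial trace below as a series in $C$. The term of order $2n$ is bounded by $[2t^2C(0)]^n/n!$. A continuous reservoir is the limit of finite ones whose correlation functions converge to $C$ uniformly on bounded intervals. By dominated convergence, the identities below and the bounds that follow from unitarity pass to this limit. We use Eq.~(\ref{moments}) only after the limit is taken.

Fix $Y$ with $\|Y\|_1=1$, and write $y(t)=\Gex(t;\xi)(Y)$. For $0\le s\le t$, define
\begin{align}
y_L(t,s)&=\Tr_B[V_\xi(t,s)X(s)V_\xi(s,0)(Y\otimes\rho_B)V_0(t,0)^\dag],\nonumber\\
y_R(t,s)&=\Tr_B[V_\xi(t,0)(Y\otimes\rho_B)V_0(s,0)^\dag X(s)V_0(t,s)^\dag].
\end{align}
Both propagators are unitary. These operators, $y$ itself, and the analogous operators with more insertions of $X$ thus have trace norm at most $1$.

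The propagator $V_\xi$ is generated by $X(t)\otimes B(t+\xi)$. Differentiating $y$ brings down either $B(t+\xi)$ or $B(t)$. By Wick's theorem, this factor is contracted with a factor at an earlier time $t-u$ in one of the two propagators. The contraction leaves an insertion $-iX(t-u)$ on the left or $+iX(t-u)$ on the right. We obtain the exact equation
\begin{equation}
\label{wick}
\dot y(t)=\int_0^tdu\,\big[C(u-\xi)\,y_LX(t)+C(-u-\xi)\,X(t)y_R-C(u)\,X(t)y_L-C(-u)\,y_RX(t)\big],
\end{equation}
where $y_{L,R}=y_{L,R}(t,t-u)$. Let $z(u)$ be the sum of the moduli of the four kernels. By Eq.~(\ref{moments}),
\begin{equation}
\int_0^\infty z(u)\,du\le2\Gamma,\qquad\int_0^\infty u\,z(u)\,du\le\Gamma(4\tau_B+|\xi|).
\end{equation}
Hence $\|\dot y\|_1\le2\Gamma$. The derivatives of $y_{L,R}(t,s)$ with respect to $t$ obey Eq.~(\ref{wick}) with one more insertion, so they have the same bound. Since $y_L(s,s)=X(s)y(s)$ and $y_R(s,s)=y(s)X(s)$, it follows that
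\begin{equation}
\|y_L(t,t-u)-X(t-u)y(t)\|_1\le4\Gamma u,\qquad\|y_R(t,t-u)-y(t)X(t-u)\|_1\le4\Gamma u .
\end{equation}
Make these two replacements in Eq.~(\ref{wick}) and extend the integral to infinity. This defines a superoperator ${\cal R}(t)$, the Redfield generator with a counting field. The remainder $q=\dot y-{\cal R}y$ satisfies $\|q(t)\|_1\le4\Gamma\int_0^\infty uz\,du+\int_t^\infty z\,du$. Consequently,
\begin{equation}
\label{remainder}
\int_0^t\|q(s)\|_1ds\le(1+4\Gamma t)\,\Gamma(4\tau_B+|\xi|).
\end{equation}

\subsection*{2. Comparison with time-averaged generators}
With $\vartheta$ the step function, introduce two superoperators of norm at most $1$:
\begin{align}
T^{(1)}_{ab}(t)Y&=X(t-a-\xi/2)\,Y\,X(t-b+\xi/2),\nonumber\\
T^{(2)}_{ab}(t)Y&=-\vartheta(a-b)X(t-b)X(t-a)Y-\vartheta(b-a)YX(t-b)X(t-a).
\end{align}
For a probability measure $w$ with $\bar v=\int|v|\,w(dv)<\infty$, put
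\begin{equation}
\label{Aw}
{\cal A}_w(t)=\int w(dv)\iint da\,db\,g(a)g(b)^*\sum_{j=1,2}T^{(j)}_{ab}(t-v).
\end{equation}
Then $\|{\cal A}_w\|\le2\Gamma$. By Eq.~(\ref{ULE}), ${\cal A}_w$ is the generator in Eq.~(\ref{tilted}) with $\chi$ replaced by $1$ and $f^2dv$ replaced by $w(dv)$ throughout.

Let $m_1=\min(a+\xi/2,\,b-\xi/2)$ and $m_2=\min(a,b)$. In $T^{(j)}_{ab}(t+m_j)$, the later of the two time arguments equals $t$, and the dependence on $a$ and $b$ is only through $a-b$. Using $C(u)=\int g(b+u)g(b)^*db$ and comparing with the four terms of Eq.~(\ref{wick}), we find
\begin{equation}
{\cal R}(t)=\iint da\,db\,g(a)g(b)^*\sum_jT^{(j)}_{ab}(t+m_j).
\end{equation}
Therefore ${\cal R}-{\cal A}_w=\dot{\cal M}$, where
\begin{equation}
{\cal M}(t)=\int w(dv)\iint da\,db\,g(a)g(b)^*\sum_j\int_{t-v}^{t+m_j}ds\,T^{(j)}_{ab}(s).
\end{equation}
Since $|m_1|+|m_2|\le2|a|+2|b|+|\xi|$, we have $\|{\cal M}\|\le\Gamma\tau$ with $\tau=4\tau_B+|\xi|+2\bar v$.

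Now let ${\cal L}(s)$ be any generator with $\|{\cal L}\|\le2\Gamma$ and $\|{\cal L}-{\cal A}_w\|\le b_0$. Suppose that its propagator obeys $\|G(t,s)\|\le p$ for $0\le s\le t$. Duhamel's formula reads
\begin{equation}
y(t)-G(t,0)Y=\int_0^tds\,G(t,s)\left[q+\dot{\cal M}y+({\cal A}_w-{\cal L})y\right](s).
\end{equation}
Integrate the middle term by parts, using $\partial_sG(t,s)=-G(t,s){\cal L}(s)$ and $\|\dot y\|_1\le2\Gamma$. Its norm is then at most $p\,\Gamma\tau(2+4\Gamma t)$. Adding Eq.~(\ref{remainder}) and the last term gives
\begin{equation}
\label{master}
\|G(t,0)-\Gex(t;\xi)\|\le p\left[(3+8\Gamma t)\,\Gamma(4\tau_B+|\xi|+2\bar v)+b_0t\right].
\end{equation}

We apply this inequality four times.

(i) For Eq.~(\ref{upper}), take $w=f^2dv$ and ${\cal L}={\cal L}(t;\xi)$. Then $2\bar v\le1/\alpha$, $p=1$, and $b_0=\Gamma|1-\chi|$. The exponent of $\chi$ has a nonpositive real part, so $|\chi|\le1$ and $|1-\chi|\le\alpha^2|\xi|(|\xi|+\beta)/2$.

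(ii) For Eq.~(\ref{secbound}), take $w=f_\Delta^2dv$. Here $f_\Delta$ is the normalized function whose Fourier transform is proportional to $\cos(\pi\nu/\Delta)$ for $|\nu|\le\Delta/2$ and vanishes elsewhere. Plancherel's theorem gives $\int v^2w(dv)=\pi^2/\Delta^2$, so $\bar v\le\pi/\Delta$. The Fourier transform of $w$ vanishes for $|\nu|\ge\Delta$. The average in Eq.~(\ref{Aw}) thus removes all nonsecular terms, and ${\cal A}_w$ is exactly the generator in Eq.~(\ref{secular}). It describes a Markovian trajectory model, so $p=1$ and $b_0=0$.

(iii) For Eq.~(\ref{rewbound}), take $w=f^2dv$ with $\alpha=1/\Xi$, and ${\cal L}={\cal A}_w$. This generator differs from ${\cal L}(t;\xi)$, whose propagator is a contraction, by at most $\Gamma|1-\chi|\le\Gamma$. Hence $p\le e$ for $t\le1/\Gamma$, and the error is at most $66e\,\Gamma\Xi<180\,\Gamma\Xi$.

(iv) For the ULE, take $\xi=0$, let $w$ be the point mass at $0$, and put ${\cal L}={\cal A}_w$. Then $p=1$ and $b_0=\bar v=0$, so ${\cal E}(0)\le44\,\Gamma\tau_B$.

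\subsection*{3. Exact work without driving}
For constant $H$, we have $e^{i\xi H}V_\xi(t,0)e^{-i\xi H}=V_0(t+\xi,\xi)$. Hence
\begin{equation}
\Psi_{\rm ex}(\xi)=\Tr\left[V_0(t+\xi,\xi)\,(\rho'(0)\otimes\rho_B)\,V_0(t,0)^\dag\right].
\end{equation}
The derivative with respect to $\xi$ has two terms, one from each end point, and each contains a single factor $B$. Contracting this factor with either of the two propagators gives an integral of $C$ against a trace of modulus at most $1$. By Eq.~(\ref{moments}), $|\partial_\xi\Psi_{\rm ex}|\le4\Gamma$. This proves Eq.~(\ref{conserve}).

\section*{Appendix D: Lower bound for the two-level system}
We prove Eq.~(\ref{lower}). The main tool is the Cauchy--Schwarz inequality for completely positive maps, which has been used to derive uncertainty relations for measurements~\cite{Janssens2017}. The reasoning is in the spirit of the Wigner--Araki--Yanase theorem~\cite{Araki1960,Ozawa2002}.

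Put $\kappa=\Gamma/\delta$ and $\eta=1-|\Psi(\xi)|$. We assume the hypotheses of Eq.~(\ref{lower}) and, for a contradiction, that
\begin{equation}
\label{contra}
\eta<c\,\delta^2\xi^2\le c^3 .
\end{equation}
Throughout, $c$ is taken sufficiently small. The constants in $O(\cdot)$, and the positive constants $c_1$ and $c_2$ below, depend only on $r$ and not on $c$.

Divide $[0,1/\Gamma]$ into $n=\lfloor1/\kappa\rfloor$ equal steps with end points $t_0,\dots,t_n$. Each step has length $\theta/\delta$, where $\theta=1/(n\kappa)\in[1,2]$. Let ${\cal C}_j=G(t_{j+1},t_j;0)$ be the channel of the model in step $j$, and let $\rho_j=G(t_j,0;0)(I/2)$.

\subsection*{1. Each step is anisotropic}
Let $G_{\rm ref}$ be the propagator of Eq.~(\ref{QME}) with $\alpha=1/\tau_B$. Since $\Gamma\tau_B=\kappa\delta\tau_B\le c\kappa$, Eq.~(\ref{upper}) and the hypothesis on ${\cal E}(0)$ show that
\[
\Sigma_j=G(t_j,0;0)-G_{\rm ref}(t_j,0)\quad\text{satisfies}\quad\|\Sigma_j\|\le56\,c\kappa .
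\]
The generator of $G_{\rm ref}$ has norm at most $2\Gamma$, so $\|G_{\rm ref}(t_j,0)^{-1}\|\le e^2$. The composition law then gives
\begin{equation}
{\cal C}_j-G_{\rm ref}(t_{j+1},t_j)=(\Sigma_{j+1}-{\cal C}_j\Sigma_j)\,G_{\rm ref}(t_j,0)^{-1}=O(c\kappa).
\end{equation}

Here $X(t)={\bf u}(t)\cdot\bsig$ with ${\bf u}(t)=(\cos\delta t,-\sin\delta t,0)$. Thus $X(t)^2=I$ and $\|X(t)-X(s)\|\le\delta|t-s|$. Replace all time arguments in Eq.~(\ref{Aw}) by $t$, and use $\int g=\sqrt{\gamma(0)}$. This shows that the generator of $G_{\rm ref}$ differs from $Y\mapsto\gamma(0)[X(t)YX(t)-Y]$ by at most $6\Gamma\delta\tau_B\le6c\Gamma$.

The latter map annihilates $I$. Hence $\rho_j=I/2+O(c)$, and
\begin{equation}
\label{faithful}
\rho_j\ge I/4 .
\end{equation}
Moreover, the Dyson series over one step, whose higher terms are $O(\kappa^2)=O(c\kappa)$, gives
\begin{equation}
\label{step}
{\cal C}_jY=Y+\gamma(0)\int_{t_j}^{t_{j+1}}dt\,[X(t)YX(t)-Y]+O(c\kappa)\|Y\|_1 .
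\end{equation}

Define the real $3\times3$ matrix $M_j$ by requiring that the traceless part of ${\cal C}_j^*({\bf b}\cdot\bsig)$ be $(M_j{\bf b})\cdot\bsig$. By Eq.~(\ref{step}),
\begin{equation}
M_j=1-2r\kappa(\theta-S_j)+O(c\kappa),\qquad S_j=\delta\int_{t_j}^{t_{j+1}}{\bf u}(t){\bf u}(t)^T dt .
\end{equation}
The eigenvalues of $S_j$ are $0$ and $(\theta\pm\sin\theta)/2$. For $\theta\in[1,2]$ they are more than $0.07$ apart. By Weyl's inequality, the eigenvalues of the real symmetric matrix
\begin{equation}
\label{gaps}
N_j=M_jM_j^T=1-4r\kappa(\theta-S_j)+O(c\kappa)
\end{equation}
are therefore at least $r\kappa/4$ apart. We also have $\|M_j^{\pm1}\|\le1+O(\kappa)$.

\subsection*{2. The spread of the work is a sum over steps}
Let $J_j$ be the map~(\ref{J}) for step $j$, and define
\[
(F,F')_j=J_j(F^\dag F')-J_j(F)^\dag J_j(F').
\]
By Stinespring's theorem~\cite{Stinespring1955}, $J_j(F)=V^\dag\pi(F)V$ for an isometry $V$ and a $*$-representation $\pi$. Then $(F,F')_j=[P\pi(F)V]^\dag[P\pi(F')V]$, where $P=1-VV^\dag$ is a projector. It follows that
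\begin{equation}
\label{CS}
(F,F)_j\ge0,\qquad\|(F,F')_j\|^2\le\|(F,F)_j\|\,\|(F',F')_j\| .
\end{equation}
On constant functions $J_j={\cal C}_j^*$. For a constant $Y$, Eq.~(\ref{step}) therefore gives $\|(Y,Y)_j\|=O(\kappa)\|Y\|^2$.

Define backward in time
\begin{equation}
Z_n=e^{i\xi H},\qquad F_j(Q)=e^{i\xi Q}Z_{j+1},\qquad Z_j=J_j(F_j).
\end{equation}
Then $\|Z_j\|\le1$. By Eqs.~(\ref{markov}) and~(\ref{work}), $\Psi(\xi)=\Tr[Z_0e^{-i\xi H}]/2$, so that $\Tr[Z_0^\dag Z_0]\ge2|\Psi|^2$. Put $P_j=Z_j^\dag Z_j+Z_jZ_j^\dag$ and
\begin{equation}
D_j=(F_j,F_j)_j+(F_j^\dag,F_j^\dag)_j={\cal C}_j^*(P_{j+1})-P_j\ge0,\qquad d_j=\|D_j\| .
\end{equation}
Since $\rho_{j+1}={\cal C}_j\rho_j$ and $P_n=2I$, the following sum telescopes:
\begin{equation}
\sum_{i=j}^{n-1}\Tr[\rho_iD_i]=\Tr[\rho_j(2I-P_j)].
\end{equation}
Its terms are nonnegative, and for $j=0$ it is at most $2-2|\Psi|^2\le4\eta$. Using Eq.~(\ref{faithful}) and $2I-P_j\ge I-Z_j^\dag Z_j\ge0$, we obtain
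\begin{equation}
\label{budget}
\sum_{j=0}^{n-1}d_j\le16\eta,\qquad\|I-Z_j^\dag Z_j\|\le16\eta .
\end{equation}
By Eq.~(\ref{contra}), every $Z_j$ is invertible, with $\|Z_j^{-1}\|\le\sqrt2$.

\subsection*{3. A small spread forces an approximate symmetry}
Define a complex $3\times3$ matrix $R_j$ by $Z_j({\bf b}\cdot\bsig)Z_j^{-1}=(R_j{\bf b})\cdot\bsig$. A similarity transformation preserves traces of products, so $R_j^TR_j=R_jR_j^T=1$ holds exactly. Also $\|R_j\|=O(1)$.

For a constant $Y$, put $Y'=Z_{j+1}YZ_{j+1}^{-1}$. Then $F_jY=Y'F_j$. Applying $J_j$ to both sides gives
\begin{equation}
Z_j\,{\cal C}_j^*(Y)+(F_j^\dag,Y)_j={\cal C}_j^*(Y')\,Z_j+(Y'^\dag,F_j)_j .
\end{equation}
By Eq.~(\ref{CS}), both bracket terms are $O(\sqrt{\kappa d_j})\|Y\|$. Take $Y={\bf b}\cdot\bsig$, multiply on the right by $Z_j^{-1}$, and keep the traceless part. The result is
\begin{equation}
\label{intertwine}
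R_jM_j=M_jR_{j+1}+O(\sqrt{\kappa d_j}).
\end{equation}

Write $A_j=R_j-1$. Equation~(\ref{intertwine}) implies $A_j=M_jA_{j+1}M_j^{-1}+O(\sqrt{\kappa d_j})$. Since $n\kappa\le1$, all products of consecutive $M_j$, and their inverses, have norm $O(1)$. In addition, $\sum_j\sqrt{\kappa d_j}\le(n\kappa\sum_jd_j)^{1/2}\le4\sqrt\eta$. Iteration thus gives
\[
A_j=\Pi_jA_n\Pi_j^{-1}+O(\sqrt\eta),\qquad\Pi_j=M_j\cdots M_{n-1}.
\]
The matrix $R_n$ is a rotation through the angle $\delta|\xi|$, so $\delta|\xi|/2\le\|A_n\|\le\delta|\xi|\le c$. By Eq.~(\ref{contra}), $\sqrt\eta<\sqrt c\,\delta|\xi|$. For small $c$ we conclude that
\begin{equation}
\label{angle}
c_1\delta|\xi|\le\|A_j\|\le1\qquad\text{for all }j .
\end{equation}

\subsection*{4. Anisotropy excludes the symmetry}
Multiply Eq.~(\ref{intertwine}) by its transpose and use $R_{j+1}R_{j+1}^T=1$. This gives $R_jN_jR_j^T=N_j+O(\sqrt{\kappa d_j})$. Multiplying on the right by $R_j$, we find
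\begin{equation}
[A_j,N_j]=O(\sqrt{\kappa d_j}).
\end{equation}
Let $a_{lm}$ be the entries of $A_j$ in a real orthonormal eigenbasis of $N_j$. The gaps stated at Eq.~(\ref{gaps}) imply $|a_{lm}|=O(\sqrt{d_j/\kappa})$ for $l\ne m$. The diagonal entries of $R_jR_j^T=1$ give
\[
a_{ll}(2+a_{ll})=-\sum_{m\ne l}a_{lm}^2 .
\]
All entries have modulus at most $1$ by Eq.~(\ref{angle}), so $|a_{ll}|\le\sum_{m\ne l}|a_{lm}|$. Therefore $\kappa\|A_j\|^2=O(d_j)$.

Sum this estimate over $j$, and use Eqs.~(\ref{budget}) and~(\ref{angle}) together with $n\kappa\ge1/2$. We obtain $\eta\ge c_2\delta^2\xi^2$. For $c<c_2$ this contradicts Eq.~(\ref{contra}), which proves Eq.~(\ref{lower}).

\end{document}
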